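\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mB}{m_{\cB}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\sconv}[1]{\operatorname{conv}\{#1\}}
\newcommand{\proofsection}[1]{\par\smallskip\noindent\underline{#1:}\ }

\begin{document}
\title{A sharp height bound for minimal Fano polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzyk, Nill, and Prince proved that only finitely many minimal Fano polygons have residual singularities of bounded Gorenstein index, so that each singularity content is realised by finitely many mutation-equivalence classes. We give a short proof from the definitions, using only plane convexity and divisibility. It yields more: if the residual singularities have index at most $m$, where $m\geq2$, then either every edge has height less than $2m$, or the polygon belongs to an explicit family of triangles. All heights are at most $3m-1$, and this is sharp. As an application we recover by hand the ten classes of Fano polygons with only $T$-singularities.
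\end{abstract}
\maketitle

%-------------------------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------------------------
\subsection{The viewpoint of del~Pezzo surfaces}
Let $N$ be a lattice of rank two. A convex lattice polygon $P\subset N_\Q$ is \emph{Fano} if its vertices are primitive and the origin is an interior point. The cones over its edges form the fan of a toric del~Pezzo surface $X_P$. The operation of \emph{mutation}~\cite{ACGK} changes $P$ but keeps $X_P$ in the same $\Q$-Gorenstein deformation class~\cite{ACC,Ilt}. Conjecture~A of~\cite{ACC} asserts that, conversely, this deformation class determines $P$ up to mutation; a proof is sketched in~\cite{Cor}.

An edge $E$ of $P$ has a \emph{height} $r_E$, its lattice distance from the origin, and a \emph{width} $k_E:=|E\cap N|-1$. We call $E$ a \emph{$T$-edge} if $r_E$ divides $k_E$. Every other edge contributes a residual singularity, of Gorenstein index $r_E$, to the \emph{basket} $\cB$ of $P$. The \emph{singularity content}~\cite{AK} of $P$ is the pair $(n,\cB)$, where $n:=\sum_E\lfloor k_E/r_E\rfloor$. Set
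$$
m_P:=\max\{r_E\mid E\text{ is an edge of }P\},\qquad
\mB:=\max\{r_E\mid E\text{ is not a $T$-edge}\},
$$
with $\mB:=1$ if $\cB=\varnothing$. Following Kasprzyk--Nill--Prince~\cite{KNP}, we call $P$ \emph{minimal} if no mutation decreases the number of lattice points on its boundary. The purpose of this paper is to give a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem~6.3]{KNP}}]\label{thm:finite}
For each $m\in\Z_{>0}$ there are, up to $GL_2(\Z)$-equivalence, only finitely many minimal Fano polygons with $\mB\leq m$. In particular, the Fano polygons with a given singularity content fall into finitely many mutation-equivalence classes.
\end{thm}

\noindent
Like the original, our proof is effective. In \S\ref{sec:T} we use it to recover the classification for the empty basket, which matches the ten families of smooth del~Pezzo surfaces.

\begin{thm}[{\cite[Theorem~5.6]{KNP}}]\label{thm:ten}
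The Fano polygons with $\cB=\varnothing$ form exactly ten mutation-equivalence classes.
\end{thm}

Lutz~\cite{Lut} has given a geometric proof of Theorem~\ref{thm:ten}, based on the Torelli theorem for Looijenga pairs. Nordskova--Van~den~Bergh~\cite{NV} obtain the corresponding classification for exceptional collections, with a computer search as the last step. Neither treats non-empty baskets. Cavey--Kutas~\cite{CK} give an efficient enumeration of minimal polygons when $m_P=\mB$, and rely on~\cite{KNP} when $m_P>\mB$. We know of no earlier proof of Theorem~\ref{thm:finite} other than the original one.

\subsection{The viewpoint of the geometry of numbers}
Fano polygons with bounded $m_P$ are finite in number~\cite{KKN,LZ}; we include a short proof as Lemma~\ref{lem:box}. The substance of Theorem~\ref{thm:finite} is therefore a bound on $m_P$ in terms of $\mB$. We obtain the best possible one.

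\begin{thm}\label{thm:bound}
Let $m\geq2$ be an integer, and let $P$ be a minimal Fano polygon with $\mB\leq m$. Then either $m_P<2m$, or $P$ is $GL_2(\Z)$-equivalent to a triangle
$$
\sconv{(b-r,r),(b,r),(b,-r)},\qquad\text{where }r=2b+h,\quad 1\leq b,h\leq m,\quad\gcd\{b,h\}=1.
$$
In both cases $m_P\leq3m-1$. This value is attained for every $m$.
\end{thm}

Our proof begins as the one in~\cite{KNP} does. We place a highest edge on the line $y=r$, confine $P$ to a vertical strip by the projection argument of Kasprzyk--Kreuzer--Nill~\cite[Lemma~2.1]{KKN}, and use minimality to find a vertical edge. In~\cite{KNP} this is one branch of a nested case analysis, which depends on the width of the top edge, the shape of the bottom of $P$, and the width and residue of the vertical edge. The bounds there come from estimating the degree of $X_P$ by that of a fake weighted projective plane, and comparing with the orbifold Noether formula of~\cite{AK}. The empty basket is handled by a separate enumeration.

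Two observations replace this analysis. First, if one cuts $P$ along the line $y=-r$, instead of descending to a lowest vertex, then the vertical edge appears with no case distinction (Lemma~\ref{lem:strip}). Second, the edge leaving the \emph{other} end of the top edge either closes up a triangle or has height greater than $r/2$, and in the latter case the strip has room for just one polygon (Proposition~\ref{prop:structure}). No volumes or degree formulae are needed, and all baskets are treated together.

The proof of Theorems~\ref{thm:finite} and~\ref{thm:bound} occupies \S\S\ref{sec:mutation}--\ref{sec:finite} and depends on no result from the papers cited above. We do not reproduce the tables of~\cite{KNP}, nor its computer-assisted application to baskets of $\frac13(1,1)$ points.

%-------------------------------------------------------------------------------
\section{Mutation and minimality of Fano polygons}\label{sec:mutation}
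%-------------------------------------------------------------------------------
Coordinates $(x,y)$ always refer to a basis of $N$, and $(p,q)\in M:=\operatorname{Hom}(N,\Z)$ denotes the linear form $px+qy$. The primitive inner normal of an edge $E$ is written $w_E\in M$. Thus $w_E\geq-r_E$ on $P$, with equality exactly on $E$.

\begin{definition}[\cite{ACGK}]\label{defn:mutation}
Let $E$ be an edge of a Fano polygon $P$ with $k_E\geq r_E$. Set $\hmax:=\max_Pw_E$, choose coordinates in which $w_E=y$, and write
$$
P=\{(x,y)\mid -r_E\leq y\leq\hmax,\ f(y)\leq x\leq g(y)\}.
$$
The \emph{mutation} of $P$ at $E$ is
$$
Q:=\{(x,y)\mid -r_E\leq y\leq\hmax,\ f(y)\leq x\leq g(y)+y\}.
$$
\emph{Mutation-equivalence} is the equivalence relation generated by mutations and $GL_2(\Z)$.
\end{definition}

The boundary of $P$ consists of $E$, the opposite face (an edge, or a vertex regarded as having width zero), and two arcs joining them. Mutation keeps one arc and applies a unimodular shear to the other. Exchanging the roles of the arcs gives a $GL_2(\Z)$-equivalent result. The function $g(y)+y-f(y)$ is concave and is non-negative at both ends of its domain, so $Q$ is a convex polygon. Its vertices are primitive and $f(0)<0<g(0)$, so $Q$ is Fano.

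The edges in the two arcs keep their widths and heights. The width of $E$ drops by $r_E$, and that of the opposite face grows by its height $\hmax$. Hence $n$ and $\mB$ are mutation invariants, and
\begin{equation}\label{eq:count}
|\partial Q\cap N|=|\partial P\cap N|-r_E+\hmax.
\end{equation}

\begin{remark}
Definition~\ref{defn:mutation} agrees with the formulation by Minkowski summands in~\cite[Definition~2.1]{KNP}, with factor $\sconv{\orig,(1,0)}$. That formulation requires $k_E\geq r_E$ at the level $y=-r_E$. When this holds, one may take the summand $G_h$ at each negative level $y=h$ to be the convex hull of the lattice points of $Q$ at that level, and the resulting polygon is $Q$.
\end{remark}

Equation~\eqref{eq:count} immediately gives the following criterion (cf.~\cite[Corollary~4.5]{KNP}).

\begin{lemma}\label{lem:minimal}
A Fano polygon $P$ is minimal if and only if $\max_Pw_E\geq r_E$ for every edge $E$ with $k_E\geq r_E$.\qed
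\end{lemma}

\begin{example}\label{eg:triangles}
Let $b,h$ be coprime positive integers, let $p\in\{1,2\}$, and set $r:=pb+h$. Define
$$
\Delta_p(b,h):=\sconv{(b-2r/p,r),(b,r),(b,-r)}.
$$
Its edges have inner normals $(0,-1)$, $(-1,0)$, $(p,1)$, heights $r$, $b$, $h$, and widths $2r/p$, $2r$, $2r/p$, respectively. The maxima of the three normals are $r$, $b+2h/p$, and $pb+r$, so this is a minimal Fano triangle.

The first edge is always a $T$-edge. If the second is a $T$-edge then $b$ divides $2r=2pb+2h$, so $b\mid2$. If the third is a $T$-edge then $h$ divides $2r/p=2b+(2/p)h$, so $h\mid2$. Therefore
\begin{equation}\label{eq:bh}
b,h\leq\max\{\mB,2\}.
\end{equation}
\end{example}

%-------------------------------------------------------------------------------
\section{Minimal Fano polygons with a high $T$-edge}\label{sec:structure}
%-------------------------------------------------------------------------------
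In this section we show that a minimal polygon whose high edges are all $T$-edges is, with small exceptions, one of the triangles $\Delta_p(b,h)$.

\begin{lemma}\label{lem:strip}
Let $P$ be a minimal Fano polygon with $r:=m_P\geq2$, and let $E$ be a $T$-edge of height $r$. Then there are coordinates, and integers $a\geq b>0$ with $b<r$, such that
$$
E=\sconv{(-a,r),(b,r)},\qquad P\subset\{-a\leq x\leq b\},\qquad(b,-r)\in P.
$$
Moreover, the inner normal $(p,q)$ of any edge other than $E$ has $q\geq0$.
\end{lemma}

\begin{proof}
Place $E$ on the line $y=r$. Since $k_E\geq r$, after a shear we may assume that $(0,r)\in E$. This point is not primitive, hence not a vertex, so $E=\sconv{(-a,r),(b,r)}$ with $a,b>0$. Let $F\neq E$ be an edge, with inner normal $(p,q)$. As $(0,r)\notin F$ we have $qr>-r_F\geq-r$, that is, $q\geq0$. Applied to the two edges adjacent to $E$, this shows that $-a\leq x\leq b$ on $P$.

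By Lemma~\ref{lem:minimal} the line $y=-r$ meets $P$. The intersection is not the single point $(0,-r)$, since that point would then be a vertex. After reflecting in the $y$-axis if necessary, the right-most point of the intersection is $(c,-r)$ with $c>0$. It lies on an edge $F$ whose inner normal $(p,q)$ has $p<0$, and so
$$
r\geq r_F=-pc+qr>qr.
$$
Hence $q=0$. Thus $F$ is vertical, $c=b$, and $F$ contains both points $(b,\pm r)$. We have $b=r_F\leq r$, and $b\neq r$ because $(b,r)$ is primitive. Finally $k_F\geq2r>r_F$, so Lemma~\ref{lem:minimal} applied to $F$ gives $a\geq b$.
\end{proof}

\begin{prop}\label{prop:structure}
Let $P$ be a minimal Fano polygon with $r:=m_P\geq2$, and suppose that every edge of height greater than $r/2$ is a $T$-edge. Then, in suitable coordinates, one of the following holds:
\begin{enumerate}
\item\label{item:triangle} $P=\Delta_p(b,h)$ for some $p$, $b$, $h$;
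\item\label{item:two} $r=2$, $P\subset\{|x|\leq1\}$, and $\sconv{(-1,2),(1,2)}$ is an edge of $P$;
\item\label{item:three} $r=3$ and $P=\sconv{(-2,3),(1,3),(1,-6)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $E$, $a$, and $b$ as in Lemma~\ref{lem:strip}, and write $a+b=kr$ with $k\in\Z_{>0}$. If $a=b$ then $r\mid2b$, so $r=2$ and $b=1$ by primitivity. This is~\eqref{item:two}. From now on $a>b$.

Let $G\neq E$ be the other edge through $(-a,r)$, with inner normal $(p,q)$ and height $h=pa-qr$. Here $q\geq0$, and hence $p\geq1$. Set $t:=kp-2q$. Then
\begin{equation}\label{eq:key}
w_G(b,-r)+h=tr\qquad\text{and}\qquad2h=tr+p(a-b).
\end{equation}
The first identity gives $t\geq0$, because $(b,-r)\in P$. The second gives $t\leq1$, because $h\leq r$. Since $a-b=kr-2b>(k-2)r$, it also gives $t+p(k-2)<2$. If $k\geq3$ this forces $(t,p,k)=(0,1,3)$, so that $2q=3$, which is absurd. Hence $k\leq2$.

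\proofsection{$t=0$}
Here $(b,-r)\in G$, so $P$ is the triangle with vertices $(-a,r)$ and $(b,\pm r)$. From $kp=2q$ and $\gcd\{p,q\}=1$ we get $q=1$ and $kp=2$. Thus $h=r-pb$ and $P=\Delta_p(b,h)$. This is~\eqref{item:triangle}.

\proofsection{$t=1$}
Here $k$ is odd, so $k=1$ and $p=2q+1$. By~\eqref{eq:key} we have $h>r/2$, so $G$ is a $T$-edge. If $q=0$ then $\max_Pw_G=b<a=h$, contradicting Lemma~\ref{lem:minimal}. Hence $q\geq1$.

Call an edge $F$ \emph{lower} if its inner normal $(p',q')$ has $q'\geq1$. Its projection to the $x$-axis has length $q'k_F$, and these lengths add up to $a+b=r$. An edge of height greater than $r/2$ is a $T$-edge, and so has width greater than $r/2$. It follows that $G$ is the only lower edge of height greater than $r/2$, and that $q=1$.

Now $p=3$ and $k_G\geq h=3a-r>a$, so $G$ reaches the $y$-axis, at the point $(0,-h)$. Evaluating inner normals at this point shows that \emph{every} lower edge has height at least $h>r/2$. Hence $G$ is the only lower edge, and $k_G=r$. As $h$ divides $r$ and exceeds $r/2$, we have $h=r$, that is, $3a=2r$. By primitivity $(a,r)=(2,3)$, and this is~\eqref{item:three}.
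\end{proof}

%-------------------------------------------------------------------------------
\section{The height bound and finiteness}\label{sec:finite}
%-------------------------------------------------------------------------------
\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that $r:=m_P\geq2m$. Every edge of height greater than $r/2\geq\mB$ is a $T$-edge, and $r\geq4$, so $P\cong\Delta_p(b,h)$ by Proposition~\ref{prop:structure}. By~\eqref{eq:bh} we have $b,h\leq m$, and by coprimality $b+h\leq2m-1$. Since $r=pb+h\geq2m$, we conclude that $p=2$ and $r\leq3m-1$. The triangle $\Delta_2(m,m-1)$ has $\mB\leq m$ and $m_P=3m-1$.
\end{proof}

It remains to pass from bounded heights to finiteness.

\begin{lemma}\label{lem:box}
A Fano polygon $P$ with $m_P\leq r$ is contained, in suitable coordinates, in the rectangle $[-r,2r]\times[-r,2r^2+r]$.
\end{lemma}

\begin{proof}
Let $S$ be the finite set of primitive lattice points in the convex polygon $\{w\in M_\Q\mid w\geq-r\text{ on }P\}$, ordered cyclically about the origin. It contains every $w_E$, so consecutive elements of $S$ span strictly convex cones, and these cover $M_\Q$. The triangle formed by the origin and two consecutive elements contains no further lattice point, so any two consecutive elements are a basis of $M$.

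If $S=-S$, use such a basis as coordinates; then $P\subset[-r,r]^2$. Otherwise pick $w\in S$ with $-w\notin S$. Then $-w=\alpha x+\beta y$ for some consecutive $x,y\in S$ and coprime integers $\alpha\geq\beta\geq1$. On $P$ we have
\begin{equation}\label{eq:box}
x\geq-r,\qquad y\geq-r,\qquad\alpha x+\beta y\leq r.
\end{equation}
Hence $x\leq(1+\beta)r/\alpha\leq2r$. Some vertex of $P$ has $x\geq1$, so $\alpha\leq(1+\beta)r\leq2\beta r$. Therefore $y\leq(1+\alpha)r/\beta\leq r+2r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume that $m\geq2$. By Theorem~\ref{thm:bound}, every minimal polygon with $\mB\leq m$ is equivalent to a lattice polygon in the rectangle of Lemma~\ref{lem:box} with $r=3m-1$, and there are finitely many of these. For the second statement, $\mB$ is constant on a mutation-equivalence class, and a member of the class with fewest boundary points is minimal.
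\end{proof}

To list the minimal polygons with a given singularity content, and so obtain a representative of every class, it suffices to test the polygons in this rectangle using Lemma~\ref{lem:minimal}. In practice one would apply the algorithms of~\cite{KKN} in the range $m_P<2m$ and add the triangles of Theorem~\ref{thm:bound}.

\begin{example}
The triangle $\Delta_2(3,2)=\sconv{(-5,8),(3,8),(3,-8)}$ attains the bound for $m=3$. It is minimal, with singularity content $(10,\{\frac13(1,1)\})$, but is missing from Table~4 in the January 2015 arXiv version of~\cite{KNP}. This omission does not affect the number of classes found there: by Lemma~\ref{lem:rectangle} below, the triangle is mutation-equivalent to $\Delta_2(2,3)$, which is entry~1.3 of that table.
\end{example}

%-------------------------------------------------------------------------------
\section{Fano polygons with only $T$-singularities}\label{sec:T}
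%-------------------------------------------------------------------------------
We now apply Proposition~\ref{prop:structure} with $\cB=\varnothing$ to prove Theorem~\ref{thm:ten}.

\begin{lemma}\label{lem:rectangle}
Both $\Delta_1(b,h)$ and $\Delta_2(b,h)$ are mutation-equivalent to the rectangle $R(b,h):=[-h,b]\times[-c,c]$, where $c:=b+h$.
\end{lemma}

\begin{proof}
Mutating $\Delta_1(b,h)$ at its top edge gives $R(b,h)$. For $\Delta_2(b,h)$, where $r=b+c$, we mutate at the right-hand edge, the top edge, and the right-hand edge again:
\begin{align*}
\Delta_2(b,h)&\longmapsto\sconv{(-c,r),(b,r),(b,-c),(-c,b)}\\
&\longmapsto\sconv{(b,r),(b,-c),(-h,-c),(-h,b)}\longmapsto R(b,h).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:reflexive}
A Fano polygon with $m_P=1$ is, in suitable coordinates, either contained in the strip $|x|\leq1$ or equal to $\Theta:=\sconv{(-1,-1),(2,-1),(-1,2)}$.
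\end{lemma}

\begin{proof}
Take $r=1$ in the proof of Lemma~\ref{lem:box}. We obtain $|x|\leq1$ on $P$, unless~\eqref{eq:box} holds with $\alpha=\beta=1$, in which case $P\subset\Theta$. If $P\neq\Theta$ then $P$ omits a vertex of $\Theta$. By symmetry we may take it to be $(2,-1)$, and again $|x|\leq1$.
\end{proof}

Suppose that $P$ lies in the strip $|x|\leq1$. Its boundary consists of the two faces $x=\pm1$, an upper arc, and a lower arc. The only possible vertices off these faces are $(0,\pm1)$. Mutation at a vertical edge shears one arc and transfers one unit of width to the opposite face, leaving the number of boundary points unchanged. The total width of the two faces can therefore be redistributed between them at will.

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Fix a class with $\cB=\varnothing$, and let $P$ be a member with fewest boundary points.

\proofsection{$m_P\geq2$}
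Apply Proposition~\ref{prop:structure}. In case~\eqref{item:triangle} we have $b,h\leq2$ by~\eqref{eq:bh}, so the class contains $R(1,1)$ or $R(1,2)\cong R(2,1)$. In case~\eqref{item:three}, three mutations at the right-hand edge give $R(1,2)$.

In case~\eqref{item:two}, keep the top edge fixed and mutate until the ends $(-1,-u)$ and $(1,-v)$ of the lower arc satisfy $|u-v|\leq1$. The polygon still has fewest boundary points, so $\max\{u,v\}\geq2$ by Lemma~\ref{lem:minimal}. Thus $u+v\geq3$, the point $(0,-1)$ is interior, and the lower arc is a single edge. If $u\neq v$ this edge has width one and height $u+v$, and is not a $T$-edge. Hence it has width two and height $u=v$. This forces $u=2$, and we have reached $R(1,1)$.

\proofsection{$m_P=1$}
By Lemma~\ref{lem:reflexive}, either $P\cong\Theta$ or we may assume that $P$ lies in the strip. Let the upper arc run from $(-1,i)$ to $(1,j)$. If it passes through $(0,1)$, label it by the integer $i+j\leq2$. Otherwise it is a single edge through $(0,\frac12)$, so $i+j=1$, and we label it $*$. Label the lower arc in the same way, after reflecting in the $x$-axis.

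A label determines an arc up to shear, so the unordered pair of labels, which we call the \emph{type}, determines the mutation-equivalence class. The sum of the labels, with $*$ counted as $1$, is the total width of the vertical faces, and so is non-negative. This leaves fourteen types. Each polygon in the following table lies in $[-1,1]^2$, and so has a second type, obtained by exchanging $x$ and $y$.
\begin{center}
\begin{tabular}{lccc}
\toprule
Vertices&Type&Second type&$n$\\
\midrule
$(1,0),(-1,\pm1)$&$\{*,*\}$&$\{2,-2\}$&$4$\\
$\pm(1,0),\pm(1,1)$&$\{*,*\}$&$\{0,0\}$&$4$\\
\midrule
$(-1,0),(1,1),(1,0),(0,-1)$&$\{*,0\}$&$\{1,-1\}$&$4$\\
\midrule
$(-1,0),(1,1),(1,0),(0,-1),(-1,-1)$&$\{*,1\}$&$\{1,0\}$&$5$\\
$(-1,0),(1,\pm1),(0,-1)$&$\{*,1\}$&$\{2,-1\}$&$5$\\
\midrule
$(-1,0),(1,\pm1),(-1,-1)$&$\{*,2\}$&$\{2,0\}$&$6$\\
$(-1,\pm1),(0,\pm1),(1,0)$&$\{1,1\}$&$\{2,0\}$&$6$\\
\bottomrule
\end{tabular}
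\end{center}
The eleven types shown thus account for at most four classes. The other three types are $\{*,-1\}$, $\{2,1\}$, and $\{2,2\}$. They are realised by $\sconv{(-1,0),(1,1),(0,-1)}$, by $\sconv{(\pm1,1),(1,0),(0,-1),(-1,-1)}$, and by $[-1,1]^2$, with $n=3$, $7$, and $8$, respectively.

\proofsection{The ten classes are distinct}
The polygons $\Theta$, $R(1,1)$, and $R(1,2)$ have only $T$-edges, and have $n=9$, $10$, and $11$. Since $n$ is invariant, it remains to separate the two classes with $n=4$. As in~\cite[\S3.2]{KNP}, consider the sublattice of $M$ generated by the inner normals. After mutation at $E$ the vector $-w_E$ is an inner normal, and the normals along the two arcs have changed by multiples of $w_E$, so this sublattice is unchanged. It has index two for the first polygon in the table, and index one for the third.
\end{proof}

%-------------------------------------------------------------------------------
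\end{document}
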